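\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\allowdisplaybreaks

\begin{document}
\title{GLOBAL CANONICAL COORDINATES FOR THE MULTICOMPONENT NLS EQUATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inverse scattering method for the $n\times m$ matrix nonlinear Schr\"odinger equation is known to be a generalized Fourier transform, but the scattering data are not canonical variables. We construct an explicit modification of this transform which is a global symplectic diffeomorphism. Our main tool is a representation of the diagonal blocks of the scattering matrix by ordered exponentials in the spectral parameter.

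In the defocusing case the transform maps the whole Schwartz space onto itself and takes the hierarchy into the free Schr\"odinger hierarchy. In the focusing case it applies to every Schwartz potential without spectral singularities, with eigenvalues of any multiplicity. It splits the phase space into a linear radiation space and an explicit finite-dimensional symplectic quotient.

We then derive the action-angle variables. We show that the usual recursion operator does not generate a hierarchy of closed forms when $nm>1$, and we construct such a hierarchy on the soliton-free phase space.
\end{abstract}

\section{Introduction}

Since \cite{AKNS} the inverse scattering method (ISM) has been viewed as a nonlinear Fourier transform. The usual Fourier transform is also a global canonical change of variables. For the scalar nonlinear Schr\"odinger equation, canonical variables were found by Zakharov and Manakov \cite{ZM}, see also \cite{FaTa}. We consider the multicomponent equation (MNLS)
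\begin{equation}\label{nls}
iq_t+q_{xx}+2\epsilon\,qq^\dag q=0,\qquad \epsilon=\pm1,
\end{equation}
where $q$ is an $n\times m$ matrix. For $m=1$ it is the Manakov model \cite{Ma}. Its Lax operator and symplectic form are
\begin{gather}
L=i\frac{d}{dx}+Q-\lambda J,\qquad Q=\mat0q{\epsilon q^\dag}0,\qquad J=\mat100{-1},\\
\Omega=i\int\tr(\delta q^\dag\wedge\delta q)\,dx .
\end{gather}

Gerdjikov \cite{G} develops the generalized Fourier transform for $L$ from the completeness of the squared solutions, assuming that the resolvent has finitely many simple poles. This approach has recently been extended to constant boundary conditions \cite{GI}. The expression for $\Omega$ through the scattering data in \cite[Section 5.3]{G} is not canonical, and its discrete part is not evaluated. The canonical form of the Hamiltonian hierarchy is stated there on the condition that $\Omega$ can be made canonical.

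We solve this problem globally. Let $\cS$ be the Schwartz class, and let $\cM_N\subset\cS$ be the set of potentials with no spectral singularities and $N$ eigenvalues in $\C_+$, counted with multiplicity. For $\epsilon=-1$ one has $\cM_0=\cS$. We construct a diffeomorphism $\cM_N\to\cS\times\cC_N$ under which
\begin{equation}\label{main}
\Omega=\frac i\pi\int\tr\big(\delta\beta(\lambda)\wedge\delta\beta^\dag(\lambda)\big)\,d\lambda+\delta\varpi .
\end{equation}
Here $\beta$ is an arbitrary $m\times n$ Schwartz function, and $(\cC_N,\delta\varpi)$ is the symplectic quotient defined in (\ref{mom}), (\ref{varpi}). The flow (\ref{nls}) multiplies $\beta$ by $e^{4i\lambda^2t}$.

\begin{remark}\rm
The closest earlier work is that of Kulish \cite{Ku}, which we know only through its abstract. There action-angle variables for the MNLS are selected from the transition matrix by a transformation from the invariance group and by factorizations. We claim no priority for the existence of such variables. Our contribution is the global theorem, with an exact description of the image and no restriction on multiplicities, either of the eigenvalues of $L$ or of the singular values of the reflection coefficient. Related results concern regular $J$ \cite{BS}, finite-gap solutions \cite{HW}, loop group actions \cite{TU}, and scalar solitons with multiple eigenvalues \cite{KT}.
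\end{remark}

\begin{remark}\rm
Several tools are borrowed. Multiplicative integrals and the relations (\ref{mom}) come from the theories of Potapov and Liv\v sic \cite{Po,Br}. Matrix triples describe solitons in \cite{DM}. The residue formula for $\Omega$ follows the idea of \cite{KP}, and the reduction is of the type used in \cite{KKS}. Lemma~\ref{alg} is a relative of the exponentiation of Hamiltonian spaces \cite{AMM,VdB}. The map $\nu\mapsto w$ below plays the part of the Ginzburg--Weinstein map \cite{GW}.
\end{remark}

Section 2 fixes the scattering data. In Section 3 we study the ordered exponentials and define $\beta$. Section 4 adds the solitons and proves that the transform is a diffeomorphism (Theorem~\ref{T1}). In Section 5 we prove (\ref{main}) (Theorem~\ref{T2}). Section 6 gives the consequences for the hierarchy. Limiting cases and open questions are discussed at the end.

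\section{Direct and inverse scattering problems for $L$}

We write $X^{-\dag}=(X^\dag)^{-1}$. The Hardy spaces of $\C_\pm$ are $H^2_\pm$, and $P_\pm$ are the projections onto them. The space $C_b^\infty$ consists of functions bounded with all derivatives. A map is smooth if all its iterated directional derivatives exist and are continuous. The symbols $\pp$ and $\Res$ denote the sums of the principal parts and of the residues in $\C_+$. The sign $\equiv$ means equality up to a function holomorphic in $\C_+$.

\subsection{The scattering matrix}

The facts in this subsection are standard \cite{APT,FaTa,G}. The Jost solutions $\psi=(\psi^-,\psi^+)$ and $\phi=(\phi^+,\phi^-)$ behave like $e^{-i\lambda Jx}$ at $+\infty$ and $-\infty$ respectively. The superscripts show the half-plane of analyticity. For real $\lambda$ the matrices $\psi$, $\phi$ and $T=\psi^{-1}\phi$ are fixed by the involution
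\begin{equation}\label{inv}
X\mapsto\Sigma X^{-\dag}\Sigma,\qquad\Sigma=\diag(1,\epsilon).
\end{equation}
The blocks $a=T_{11}$ and $c=(T^{-1})_{22}$ are analytic in $\C_+$ and tend to $1$ at infinity, and $\det a=\det c$. The open set $\cM_N$ consists of those $q\in\cS$ for which $\det a$ has no real zeros and $N$ zeros in $\C_+$. For $\epsilon=-1$ there are no zeros, so $N>0$ always means $\epsilon=1$.

On $\cM_N$ the coefficient $\rho=T_{21}a^{-1}\in\cS$ depends smoothly on $q$. Put
\begin{gather*}
\sigma=\epsilon\rho^\dag,\qquad w_1=1+\sigma\rho,\qquad w_2=1+\rho\sigma,\qquad w=\diag(w_1,w_2^{-1}),\\
\cA=\diag(a,c^{-1}),\qquad\tau=a^{-1}\sigma c^\dag .
\end{gather*}
Then on $\R$
\begin{gather}
(\cA\cA^\dag)^{-1}=w,\label{rhp}\\
T=\mat1{-\sigma}\rho1\mat a00{c^\dag}=\mat10\rho1\cA\mat1{-\tau}01 .\label{T}
\end{gather}
The fundamental solutions
\begin{equation}\label{chi}
\chi^+=\psi\mat10\rho1=(\phi^+a^{-1},\psi^+),\qquad\chi^-=\psi\mat1{-\sigma}01
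\end{equation}
are meromorphic in $\C_\pm$. Uniformly in $x$, and together with variations,
\begin{equation}\label{as}
\chi^\pm e^{i\lambda Jx}=1+\chi_1/\lambda+O(\lambda^{-2}),\qquad[J,\chi_1]=Q.
\end{equation}

\subsection{The discrete data}

We encode the norming constants by rational matrices $\rho_d,\tau_d$ which vanish at infinity and have poles only in $\C_+$. They are defined by
\[
\phi^+a^{-1}\equiv\psi^+\rho_d,\qquad\psi^+c^{-1}\equiv\phi^+\tau_d .
\]
They are unique because $\psi^+$ and $\phi^+$ have full rank.

To see that they exist, work in a small disc about a zero of $\det a$. The upper block row of $\psi^{-1}$ and the lower block row of $\phi^{-1}$ are analytic there and have full rank. Choose holomorphic solutions $\tilde\psi$, $\tilde\phi$ which are right inverses of these rows. Then $\tilde T=(\tilde\psi,\psi^+)^{-1}(\phi^+,\tilde\phi)$ is holomorphic and invertible, with $\tilde T_{11}=a$ and $(\tilde T^{-1})_{22}=c$. Hence it has a Gauss decomposition as in (\ref{T}), with the same $\cA$. The principal parts of its triangular factors give $\rho_d$ and $\tau_d$.

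These principal parts are Cauchy integrals over fixed circles, so they depend smoothly on $q$. The construction also shows that
\begin{equation}\label{star}
\mat10{\rho_d}1\cA\mat1{-\tau_d}01\quad\text{is holomorphic and invertible in }\C_+ .
\end{equation}

\subsection{The Gel'fand--Levitan--Marchenko equation}\label{sGLM}

Let $\xi=\psi e^{i\lambda Jx}$ and $\rho_{[x]}=e^{2i\lambda x}\rho-\pp(e^{2i\lambda x}\rho_d)$. By (\ref{chi}), (\ref{as}) and (\ref{inv}),
\begin{equation}\label{glm}
\xi\mat10{\rho_{[x]}}1\in1+H^2_+,\qquad\xi\mat1{-\epsilon\rho_{[x]}^\dag}01\in1+H^2_- .
\end{equation}
The Fourier transform of (\ref{glm}) is the Gel'fand--Levitan--Marchenko (GLM) equation with kernel
\[
F(y)=\frac1{2\pi}\int e^{i\lambda y}\rho\,d\lambda-i\Res(e^{i\lambda y}\rho_d).
\]
Its operator is $\left(\begin{smallmatrix}1&\Gamma\\-\epsilon\Gamma^*&1\end{smallmatrix}\right)$, where $\Gamma h=P_-(h\rho_{[x]})$ on $H^2_+$. For $\epsilon=1$ this is the identity plus a skew-adjoint operator. For $\epsilon=-1$ we have $\|\Gamma\|\le\sup\|\rho\|<1$. So it is always invertible, and $(\rho,\rho_d)$ determines $q$.

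We also use the classical converse \cite{ZS,FaTa,APT}. Let $F$ be smooth and rapidly decreasing with all derivatives at $+\infty$, and let the GLM operator be invertible for every $x$. Then the solution gives the Jost solution $\psi$ of a smooth potential with the same decay at $+\infty$, depending smoothly on $F$. This potential obeys our reduction, since its two blocks are read off from the mutually adjoint operators $(1+\epsilon\Gamma\Gamma^*)^{-1}\Gamma$ and $(1+\epsilon\Gamma^*\Gamma)^{-1}\Gamma^*$. The mirror statements hold at $-\infty$ for $\phi$ and $(\tau,\tau_d)$.

\section{The Riemann--Hilbert problem and ordered exponentials}

\subsection{The ordered exponential}

For a Hermitian matrix function $\nu\in\cS$ and nonreal $\lambda$ define $A(s,\lambda)$ by
\begin{equation}\label{A}
\partial_sA=AK,\qquad K=\frac{\nu(s)}{2\pi i(\lambda-s)},\qquad A(-\infty,\lambda)=1 .
\end{equation}
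Then $A(s,\bar\lambda)^\dag=A(s,\lambda)^{-1}$. For real $\lambda>s$ the matrix $A$ is also defined, and is unitary. Put
\begin{equation}\label{U}
\cA_0(\lambda)=A(+\infty,\lambda),\qquad U(\lambda)=\lim_{\eta\downarrow0}A(\lambda-\eta,\lambda)\,\eta^{-i\nu(\lambda)/2\pi}\quad(\lambda\in\R).
\end{equation}

\begin{lemma}\label{loc}
The limit $U$ exists and is unitary. Moreover:

i) $A$ is bounded. For fixed $s\le+\infty$ both $A-1$ and $\delta A$ are $O(1/\lambda)$ at infinity.

ii) For real $\lambda<s$, $A$ and $\delta A$ have continuous boundary values from $\C_\pm$, and
\begin{equation}\label{bv}
A_\pm(s,\lambda)=U(\lambda)e^{\mp\nu(\lambda)/2}\tilde U(s,\lambda)
\end{equation}
with $\tilde U$ unitary. In particular $A_-=wA_+$, where $w=Ue^\nu U^{-1}$.

iii) $U$ and $\cA_{0\pm}$ depend smoothly on $\nu$ as elements of $C_b^\infty$.

iv) Uniformly in $s\in\R$ and $|t|\le1/2$,
\[
A(s,s+\eta e^{2\pi it})=\big(U(s)+O(\eta^{1/2})\big)\,\eta^{i\nu(s)/2\pi}e^{-t\nu(s)},
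\]
and the variation of the remainder is also $O(\eta^{1/2})$.
\end{lemma}

\begin{proof}
Let $\mu=\re\lambda$. Outside the region $|s-\mu|\le1$, $|\im\lambda|\le1$, the $L^1(ds)$ norms of $K$ and $\delta K$ are $O((1+|\lambda|)^{-1})$. Inside it write $A=VE$ with $E=(\lambda-s)^{i\nu(\mu)/2\pi}$. Then
\[
\partial_sV=Vk,\qquad k=E\,\frac{\nu(s)-\nu(\mu)}{2\pi i(\lambda-s)}\,E^{-1},\qquad\|E^{\pm1}\|\le e^{\|\nu(\mu)\|/2}.
\]
Since $|s-\mu|\le|\lambda-s|$, the coefficient $k$ is bounded. With $\ell=1+|\ln|\lambda-s||$ we have $\delta k=O(\ell)$, and the $\lambda$-gradients of $k$ and $\delta k$ are $O(\ell^2/|\lambda-s|)$. The constants decrease rapidly in $\mu$. This proves i).

The same bounds show that $k$ and $\delta k$ are H\"older continuous of order $1/2$ in $\lambda$ in each closed half-plane, as functions with values in $L^1(ds)$. By Gronwall's inequality $V$ and $\delta V$ are H\"older continuous of that order in $(s,\lambda)$. Hence $U(\lambda)=V(\lambda,\lambda)$ exists. We also get iv), because replacing $\nu(\mu)$ by $\nu(s)$ costs $O(\eta\ln^2\eta)$.

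For real $\lambda<s$ we have $E_\pm=e^{\mp\nu(\lambda)/2}(s-\lambda)^{i\nu(\lambda)/2\pi}$. Therefore $k_\pm=e^{\mp\nu(\lambda)/2}k_0e^{\pm\nu(\lambda)/2}$ with one anti-Hermitian $k_0$. Integrating from $s=\lambda$ gives (\ref{bv}).

For iii) take $\lambda$ real and substitute $s=\lambda\pm y$. For $y\le1$, every derivative of $k$ in $\lambda$ and $\nu$ is bounded by a power of $1+|\ln y|$. For $y\ge1$, the derivatives of $K$ are bounded in $L^1(dy)$. Both bounds are uniform in $\lambda$, so the Volterra series can be differentiated term by term.
\end{proof}

\subsection{Inversion of the ordered exponential}

\begin{Prop}\label{P1}
The map $\nu\mapsto h=U\nu U^{-1}$ is a diffeomorphism of the space of Hermitian Schwartz functions onto itself.
\end{Prop}

\begin{proof}
Given $h$, put $w_s(z)=e^{h(s+z)}$ for $z<0$ and $w_s(z)=1$ for $z>0$. Consider the Riemann--Hilbert problem (RHP)
\begin{equation}\label{X}
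X_-=w_sX_+,\qquad X_\pm(s,\cdot)\in1+H^2_\pm .
\end{equation}
The operator $P_+w_sP_+$ is positive definite on $H^2_+$, uniformly in $s$. So (\ref{X}) has a unique solution, which is smooth in $w_s-1\in L^2\cap L^\infty$. The function $X(s,\bar z)^\dag X(s,z)-1$ has no jump and lies in $H^1+H^2$ in both half-planes. Hence it vanishes.

If $h$ comes from some $\nu$, then $A(s,s+z)$ solves (\ref{X}) by Lemma~\ref{loc}. Thus $h$ determines $A$ and $\nu$, and the map is injective.

Now let $h$ be arbitrary. The function $(1+|z|)(w_s(e^tz)-1)$ is smooth in $(s,t)$ with values in $L^2\cap L^\infty$, because its discontinuity stays at $z=0$. Differentiation in $t$ gives $z\partial_zX_\pm\in H^2_\pm$. Writing $X-1$ as the Cauchy integral of $(1-w_s)X_+$, we also get
\begin{equation}\label{nu}
z\partial_sX_\pm\in\frac{\nu(s)}{2\pi i}+H^2_\pm,\qquad\nu(s):=\frac d{ds}\int(w_s-1)X_+\,dz .
\end{equation}
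The operator $z(\partial_s-\partial_z)$ annihilates $w_s$. So $z(\partial_s-\partial_z)X$ satisfies the jump relation in (\ref{X}), and by uniqueness it equals $X\nu/2\pi i$.

Therefore $A(s,\lambda)=X(s,\lambda-s)$ solves (\ref{A}). It tends to $1$ as $s\to-\infty$, since $\|w_s-1\|_2\to0$. The symmetry of $X$ makes $\nu$ Hermitian.

It remains to show that $\nu\in\cS$. All $s$-derivatives of $w_s-1$ and of its variations are bounded in $L^1\cap L^\infty$, uniformly in $s$. Hence $\nu(s)$ and the unitary matrix $X(s,1)$ belong to $C_b^\infty$ and are smooth in $h$.

Apply the local argument of Lemma~\ref{loc} on $[\lambda-1,\lambda+1]$, starting from $A(\lambda-1,\lambda)=X(\lambda-1,1)$. That argument needs no decay of $\nu$. It gives (\ref{bv}) with a unitary $U\in C_b^\infty$ which is smooth in $h$. Comparison with (\ref{X}) yields $e^h=Ue^\nu U^{-1}$. So $\nu=U^{-1}hU$ lies in $\cS$ and is smooth in $h$.
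\end{proof}

\subsection{The radiation variable}

For an $m\times n$ matrix $\beta$ put
\begin{equation}
\nu_\beta=\epsilon\mat{\beta^\dag\beta}00{-\beta\beta^\dag},\qquad f(\beta)=\beta\left(\frac{e^{\epsilon\beta^\dag\beta}-1}{\epsilon\beta^\dag\beta}\right)^{1/2}.
\end{equation}
The map $f$ is a real-analytic diffeomorphism onto $\{\rho:1+\epsilon\rho^\dag\rho>0\}$. Its inverse has the same form, with $\ln(1+t)/t$ in place of $(e^t-1)/t$. It commutes with left and right multiplication by unitary matrices. The matrix $w$ built from $\rho=f(\beta)$ equals $e^{\nu_\beta}$.

For $\beta\in\cS$ take $\nu=\nu_\beta$ in (\ref{A}), write $U=\diag(U_1,U_2)$, and set
\begin{equation}\label{beta}
\rho(\lambda)=U_2(\lambda)\,f(\beta(\lambda))\,U_1(\lambda)^{-1}.
\end{equation}

\begin{Prop}\label{P2}
The map $\beta\mapsto\rho$ is a diffeomorphism of $\cS$ onto $\{\rho\in\cS:1+\epsilon\rho^\dag\rho>0\}$. The matrix $\cA_0=\diag(a_0,c_0^{-1})$ is invertible in $\overline{\C}_+$ and solves (\ref{rhp}).
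\end{Prop}

\begin{proof}
The matrix $w$ built from (\ref{beta}) is $Ue^{\nu_\beta}U^{-1}$, so (\ref{rhp}) follows from (\ref{bv}). Conversely, given $\rho$, apply Proposition~\ref{P1} to each block of $\ln w$. This gives $\nu$ and $U$, uniquely and smoothly. The only possible choice is $\beta=f^{-1}(U_2^{-1}\rho U_1)$. It satisfies $\nu_\beta=U^{-1}(\ln w)U=\nu$, so (\ref{beta}) holds.
\end{proof}

\section{The global generalized Fourier transform}

\subsection{The soliton variables}

Consider $N\times N$ matrices $Z_1$ and $g$, with $g$ invertible and the spectrum of $Z_1$ in $\C_+$. Put $Z_2=gZ_1g^{-1}$. Let $u$ be $N\times n$ and $v$ be $m\times N$, and impose
\begin{equation}\label{mom}
Z_1-Z_1^\dag=iuu^\dag,\qquad Z_2-Z_2^\dag=iv^\dag v .
\end{equation}
We define $\cC_N$ as the quotient of this set by the action of $U(N)\times U(N)$
\[
(Z_1,g,u,v)\mapsto(k_1Z_1k_1^{-1},\ k_2gk_1^{-1},\ k_1u,\ vk_2^{-1}).
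\]
The space $\cC_0$ is a point. The one-form
\begin{equation}\label{varpi}
\varpi=2\im\tr(u^\dag\delta u+v^\dag\delta v)-4\re\tr(Z_1g^{-1}\delta g)
\end{equation}
is invariant. On the generator $(\kappa_1,\kappa_2)$ it takes the value
\[
2\tr\kappa_1(Z_1-Z_1^\dag-iuu^\dag)-2\tr\kappa_2(Z_2-Z_2^\dag-iv^\dag v).
\]
Thus (\ref{mom}) is the zero level of the moment map.

Equations (\ref{mom}) also say that the Gramian $\int_0^\infty e^{itZ_1}uu^\dag e^{-itZ_1^\dag}dt$ and its analogue for $(v,Z_2)$ equal $1$. So $(Z_1,u)$ is controllable, $(v,Z_2)$ is observable, and the action is free. Hence $(\cC_N,\delta\varpi)$ is a symplectic manifold of dimension $2N(n+m)$.

Put $R_j=(\lambda-Z_j)^{-1}$, $\tilde R_j=(\lambda-Z_j^\dag)^{-1}$ and
\begin{equation}\label{real}
\begin{aligned}
r&=vgR_1u,&\tau_d&=-u^\dag R_1g^{-1}v^\dag,\\
B_1&=1-iu^\dag\tilde R_1u,\qquad&B_2&=1-iv\tilde R_2v^\dag .
\end{aligned}
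\end{equation}
From (\ref{mom}) we get
\begin{equation}\label{id}
\begin{gathered}
R_1uu^\dag\tilde R_1=\tilde R_1uu^\dag R_1=-i(R_1-\tilde R_1),\\
R_1uB_1=\tilde R_1u,\qquad B_1u^\dag R_1=u^\dag\tilde R_1,\qquad B_1^{-1}=1+iu^\dag R_1u .
\end{gathered}
\end{equation}
The same identities hold with index $2$ and $v^\dag$ in place of $u$. So the $B_j$ are unitary on $\R$. Also $\det B_j=\det(\lambda-Z_1)/\det(\lambda-Z_1^\dag)$.

By an inner function of degree $N$ we mean a rational matrix which is holomorphic in $\C_+$, unitary on $\R$, equal to $1$ at infinity, and whose determinant has $N$ zeros in $\C_+$.

\begin{lemma}\label{rat}
Formulas (\ref{real}) give a bijection between $\cC_N$ and the quadruples $(r,\tau_d,B_1,B_2)$ such that $r=\pp r$, $\tau_d=\pp\tau_d$, the $B_j$ are inner of degree $N$, and
\begin{equation}\label{star2}
\mat10r1\mat{B_1}00{B_2^{-1}}\mat1{-\tau_d}01\quad\text{is holomorphic and invertible in }\C_+ .
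\end{equation}
The point of $\cC_N$ is determined by $r$ and depends smoothly on it.
\end{lemma}

\begin{proof}
For the functions (\ref{real}), the identities (\ref{id}) show that $rB_1$ and $B_1\tau_d$ are holomorphic, and that $rB_1\tau_d\equiv ivR_2v^\dag\equiv B_2^{-1}$. The determinant in (\ref{star2}) is $1$. So (\ref{star2}) holds.

Conversely, assume (\ref{star2}). The first block column, with blocks $B_1$ and $rB_1$, has full rank throughout $\C_+$. Hence for $h\in H^2_+$ the vector $rh$ is holomorphic exactly when $B_1^{-1}h$ is. The Hankel operator $h\mapsto P_-(rh)$ therefore has kernel $B_1H^2_+$, of codimension $N$.

By Kronecker's theorem $r$ has McMillan degree $N$. By uniqueness in the Beurling--Lax theorem $r$ determines $B_1$. The row $(-B_2r,B_2)$ of the inverse matrix shows in the same way that $r$ determines $B_2$. The difference of two admissible $\tau_d$ becomes holomorphic when multiplied by the first column, so it vanishes. Thus $r$ determines the quadruple.

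Finally, $r$ has a controllable and observable realization $v'(\lambda-Z')^{-1}u'$ of size $N$, unique up to similarity \cite{BGK}. It can be chosen smoothly near each $r$, because the block Hankel matrix of the Laurent coefficients at infinity has constant rank. The two Gramians are positive definite. Each becomes $1$ in a basis which is unique up to $U(N)$. Taking for $g$ the transition matrix between these bases gives exactly one point of $\cC_N$.
\end{proof}

\subsection{Bijectivity of the transform}

Let $q\in\cM_N$. Define $\beta$, $a_0$, $c_0$ from $\rho$ by Proposition~\ref{P2}, and put
\begin{equation}\label{split}
a=a_0B_1,\qquad c=B_2c_0,\qquad r=\pp(c_0\rho_da_0).
\end{equation}
By (\ref{rhp}) the $B_j$ are unitary on $\R$. By reflection they are rational, hence inner of degree $N$. Multiplying (\ref{star}) on the left by $\cA_0^{-1}$ gives (\ref{star2}). So $r$ defines a point of $\cC_N$.

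\begin{theorem}\label{T1}
The map $\mathcal F:q\mapsto(\beta,[Z_1,g,u,v])$ is a diffeomorphism of $\cM_N$ onto $\cS\times\cC_N$. For constant $y_1\in U(n)$, $y_2\in U(m)$ it takes $q\mapsto y_1qy_2^{-1}$ into $\beta\mapsto y_2\beta y_1^{-1}$, $u\mapsto uy_1^{-1}$, $v\mapsto y_2v$.
\end{theorem}

\begin{proof}
Every step in the construction is smooth and equivariant. The image determines $\rho$ and $\rho_d=\pp(c_0^{-1}ra_0^{-1})$, and hence $q$.

Now take any point of $\cS\times\cC_N$. Define $\rho,\rho_d,\tau_d,a,c$ by the formulas above, and $\tau$ and $T$ as in Section 2.1. Then (\ref{rhp}) and (\ref{star}) hold, and $T$ is fixed by (\ref{inv}). By Lemma~\ref{loc}, iii) we have $\tau\in\cS$. Also $1+\epsilon\tau\tau^\dag=(a^\dag a)^{-1}>0$.

Solve (\ref{glm}). By Section~\ref{sGLM} this gives a smooth $q$, rapidly decreasing with all derivatives at $+\infty$, with Jost solution $\psi$. Put $\phi=\psi T$ and $\tau_{[x]}=e^{-2i\lambda x}\tau-\pp(e^{-2i\lambda x}\tau_d)$. By (\ref{T}),
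\begin{multline*}
\phi e^{i\lambda Jx}\mat1{\tau_{[x]}}01=\xi\mat10{\rho_{[x]}}1\\
\times\mat10{\pp(e^{2i\lambda x}\rho_d)}1\cA\mat1{-\pp(e^{-2i\lambda x}\tau_d)}01 .
\end{multline*}
The product in the second line is holomorphic by (\ref{star}), and it is $1+O(1/\lambda)$. So the left side is bounded and lies in $1+H^2_+$.

This fact and its image under (\ref{inv}) form the mirror GLM equation. Hence $\phi$ is the left Jost solution of a potential which decreases rapidly with all derivatives at $-\infty$. That potential is $q$, since $\phi$ is a fundamental solution for both.

Thus $q\in\cS$, its scattering matrix is $T$, and by (\ref{glm}) its discrete datum is $\rho_d$. The two GLM equations give its smooth dependence on the data on the two half-lines.
\end{proof}

\section{The symplectic form in the new variables}

For matrix-valued one-forms we write $\la X,Y\ra=\tr(X\wedge Y)$. This pairing is antisymmetric and invariant under conjugation.

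\begin{theorem}\label{T2}
The diffeomorphism $\mathcal F$ is symplectic, that is, (\ref{main}) holds on all of $\cM_N$.
\end{theorem}

The proof occupies this section. Both sides of (\ref{main}) are continuous, so we may assume that $q$ and its two variations have compact support. Then the Jost solutions are entire, $\rho$ and $\tau$ are meromorphic, and $\rho_d=\pp\rho$, $\tau_d=\pp\tau$.

\subsection{The Wronskian relations}

Put $\omega^\pm(\lambda)=\int\la\delta Q,\delta\chi^\pm(\chi^\pm)^{-1}\ra\,dx$. By (\ref{as}) and (\ref{inv}),
\begin{equation}\label{om}
\omega^\pm=-i\epsilon\Omega/\lambda+O(\lambda^{-2}),\qquad\omega^-(\lambda)=-\overline{\omega^+(\bar\lambda)} .
\end{equation}
Let $Y=\delta T\,T^{-1}$. Integrating $\partial_x(\psi^{-1}\delta\psi)=i\psi^{-1}\delta Q\psi$ gives $Y=i\int\psi^{-1}\delta Q\psi\,dx$. With (\ref{chi}) this yields
\begin{equation}\label{jump}
\omega^+-\omega^-=-i\la Y_{12},\delta\rho\ra-i\la Y_{21},\delta\sigma\ra,\qquad\omega^+\equiv-i\la Y_{12},\delta\rho\ra .
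\end{equation}
The second form of (\ref{T}) gives $Y_{12}=-a\,\delta\tau\,c$. With $\alpha_1=\delta a\,a^{-1}$ and $\alpha_2=\delta c^\dag c^{-\dag}$, the first form gives
\[
Y_{12}=(-\delta\sigma+\alpha_1\sigma-\sigma\alpha_2)w_2^{-1},\qquad Y_{21}=(\delta\rho+\rho\alpha_1-\alpha_2\rho)w_1^{-1}.
\]
Therefore
\begin{gather*}
\la Y_{12},\delta\rho\ra+\la Y_{21},\delta\sigma\ra=\mathcal V(\rho)+\la\alpha_1,w_1^{-1}\delta w_1\ra-\la\alpha_2,w_2^{-1}\delta w_2\ra,\\
\mathcal V(\rho):=\la w_2^{-1}\delta\rho+\delta\rho\,w_1^{-1},\delta\sigma\ra .
\end{gather*}
Put $\cA_+=\cA$, $\cA_-=\cA^{-\dag}=w\cA$ and $\theta_\pm=\cA_\pm^{-1}\delta\cA_\pm$. The terms with $\alpha_1$ and $\alpha_2$ are the contributions of the two blocks to $\la\theta_+,\theta_-\ra$. Cauchy's theorem in $\C_\pm$, with (\ref{om}) and (\ref{jump}), now gives
\begin{equation}\label{W}
\epsilon\Omega=\frac i{2\pi}\int\big(\mathcal V(\rho)+\la\theta_+,\theta_-\ra\big)d\lambda-2\re\Res\la a\,\delta\tau\,c,\delta\rho\ra .
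\end{equation}

\subsection{The continuous spectrum}

The term $\la\theta_+,\theta_-\ra$ depends nonlocally on $\rho$. The ordered exponential makes it local. For a unitary $y$ and a Hermitian $\nu$ put
\[
\Theta_t=(ye^{-t\nu})^{-1}\delta(ye^{-t\nu}),\qquad\mathcal W(y,\nu)=\la\Theta_{1/2},\Theta_{-1/2}\ra-\int_{-1/2}^{1/2}\la\delta\nu,\Theta_t\ra\,dt .
\]

\begin{lemma}\label{nonloc}
Let $\theta^0=\cA_0^{-1}\delta\cA_0$. Then
\[
\int\la\theta^0_+,\theta^0_-\ra\,d\lambda=\lim_{\eta\downarrow0}\int\mathcal W\big(U(s)\eta^{i\nu(s)/2\pi},\nu(s)\big)\,ds .
\]
\end{lemma}

\begin{proof}
Let $\Theta=A^{-1}\delta A$. By (\ref{A}), $\partial_s\Theta=[\Theta,K]+\delta K$. So for real $\lambda<s$
\[
\partial_s\la\Theta_+,\Theta_-\ra=\la\delta K,\Theta_--\Theta_+\ra,\qquad\Theta_--\Theta_+=A_+^{-1}w^{-1}\delta w\,A_+ .
\]
The last expression decreases rapidly in $\lambda$, uniformly in $s$. Integrate over $s>\lambda+\eta$ and over $\lambda$, and change the order of integration:
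\begin{multline*}
\int\la\theta^0_+,\theta^0_-\ra d\lambda=\int\la\Theta_+,\Theta_-\ra(s,s-\eta)\,ds\\
-\int\Big\la\delta\nu(s),\frac1{2\pi i}\int_{-\infty}^{s-\eta}\frac{\Theta_+-\Theta_-}{\lambda-s}\,d\lambda\Big\ra ds .
\end{multline*}
The function $\Theta(s,\cdot)$ is holomorphic off $(-\infty,s]$ and is $O(1/\lambda)$. By Cauchy's theorem the second argument of the last pairing equals $\int_{-1/2}^{1/2}\Theta(s,s+\eta e^{2\pi it})\,dt$.

By Lemma~\ref{loc}, iv), on this circle $\Theta=\Theta_t+O(\eta^{1/2})$ with $y=U\eta^{i\nu/2\pi}$, and $\Theta_t=O(|\ln\eta|)$. Write the first integrand as $\la\Theta_+,\Theta_--\Theta_+\ra$. Each integrand then contains a rapidly decreasing factor, $w^{-1}\delta w$ or $\delta\nu$. So the total error is $O(\eta^{1/2}|\ln\eta|)$.
\end{proof}

The next identity is finite-dimensional.

\begin{lemma}\label{alg}
For independent variables $\beta$ and $y=\diag(y_1,y_2)\in U(n)\times U(m)$,
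\[
\mathcal V\big(y_2f(\beta)y_1^{-1}\big)+\mathcal W(y,\nu_\beta)=2\epsilon\la\delta\beta,\delta\beta^\dag\ra .
\]
\end{lemma}

\begin{proof}
Write $\beta=k_2bk_1^{-1}$ with $k_j$ unitary and $b$ a real diagonal $m\times n$ matrix. This parametrization is onto. By Sard's theorem and continuity it suffices to check the identity in these variables. Put
\[
k=\diag(k_1,k_2),\quad\kappa=k^{-1}\delta k,\quad\zeta=(yk)^{-1}\delta(yk),\quad\nu_0=\nu_b,\quad D=\ad\nu_0 .
\]
The operator $D$ is skew for the pairing, and $D\delta\nu_0=0$. We have
\[
k^{-1}\Theta_tk=e^{tD}\zeta-t\,\delta\nu_0-\kappa,\qquad k^{-1}\delta\nu_\beta\,k=\delta\nu_0-D\kappa .
\]
Consequently
\begin{align*}
\la\Theta_{1/2},\Theta_{-1/2}\ra&=\la e^D\zeta,\zeta\ra-\la\delta\nu_0,\zeta-\kappa\ra+\la\kappa,2\sinh(D/2)\zeta\ra,\\
\int_{-1/2}^{1/2}\la\delta\nu_\beta,\Theta_t\ra dt&=\la D\kappa,\kappa\ra+\la\delta\nu_0,\zeta-\kappa\ra+\la\kappa,2\sinh(D/2)\zeta\ra,
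\end{align*}
and so
\begin{equation}\label{W0}
\mathcal W=\la e^D\zeta,\zeta\ra-2\la\delta\nu_0,\zeta\ra+2\la\delta\nu_0,\kappa\ra-\la D\kappa,\kappa\ra .
\end{equation}

In $\mathcal V$ we conjugate by $yk$. With $f=f(b)$ and $\tilde f=\epsilon f^T$, this replaces $w_1,w_2$ by the diagonal matrices $1+\tilde ff$, $1+f\tilde f$, and
\[
\delta\rho\to\delta f+\zeta_2f-f\zeta_1,\qquad\delta\sigma\to\delta\tilde f+\zeta_1\tilde f-\tilde f\zeta_2 .
\]
The terms without $\zeta$ vanish, since $f$ is real and diagonal. The four terms containing both $\zeta_1$ and $\zeta_2$ cancel in pairs, since $fw_1^{-1}=w_2^{-1}f$. The terms linear in $\zeta$ sum to $2\la\delta\ln w_1,\zeta_1\ra-2\la\delta\ln w_2,\zeta_2\ra$. The terms quadratic in $\zeta_1$ are
\[
-\la(1-w_1^{-1})\zeta_1,\zeta_1\ra-\la(w_1-1)\zeta_1w_1^{-1},\zeta_1\ra=-\la w_1\zeta_1w_1^{-1},\zeta_1\ra .
\]
Those quadratic in $\zeta_2$ give $-\la w_2^{-1}\zeta_2w_2,\zeta_2\ra$ in the same way. As $e^{\nu_0}=\diag(w_1,w_2^{-1})$, we obtain
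\begin{equation}\label{V0}
\mathcal V=2\la\delta\nu_0,\zeta\ra-\la e^D\zeta,\zeta\ra .
\end{equation}
For $y=1$, the part of (\ref{V0}) of second order in $b$ reads
\[
2\epsilon\la\delta\beta,\delta\beta^\dag\ra=2\la\delta\nu_0,\kappa\ra-\la D\kappa,\kappa\ra .
\]
Adding (\ref{W0}) and (\ref{V0}) completes the proof.
\end{proof}

Apply Lemma~\ref{alg} to $y=U\eta^{i\nu_\beta/2\pi}$ and $\beta_\eta=\beta\,\eta^{i\epsilon\beta^\dag\beta/\pi}$. Then $\nu_{\beta_\eta}=\nu_\beta$ and $y_2f(\beta_\eta)y_1^{-1}=\rho$. The map $\beta\mapsto\beta_\eta$ belongs to the Hamiltonian flow of $\tr(\beta^\dag\beta)^2$, so it preserves $\la\delta\beta,\delta\beta^\dag\ra$. Lemma~\ref{nonloc} therefore gives
\begin{equation}\label{cont}
\frac i{2\pi}\int\big(\mathcal V(\rho)+\la\theta^0_+,\theta^0_-\ra\big)d\lambda=\frac{i\epsilon}\pi\int\la\delta\beta,\delta\beta^\dag\ra\,d\lambda .
\end{equation}
This proves Theorem~\ref{T2} for $N=0$. From now on $\epsilon=1$.

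\subsection{Separation of solitons and radiation}

By (\ref{split}), $\cA_\pm=\cA_{0\pm}\mathcal B$ with $\mathcal B=\diag(B_1,B_2^{-1})$. Put $\mathfrak b=\delta\mathcal B\,\mathcal B^{-1}=\diag(\mathfrak b_1,\mathfrak b_2)$. Then
\[
\la\theta_+,\theta_-\ra=\la\theta_+^0,\theta_-^0\ra+\la\theta^0_+,\mathfrak b\ra-\la\theta^0_-,\mathfrak b\ra .
\]
The last two pairings are complex conjugate on $\R$ and are $O(\lambda^{-2})$. Their contribution to (\ref{W}) is $-2\re S$, where $S=\Res\la\theta^0,\mathfrak b\ra$.

For the residue term in (\ref{W}) put $r'=c_0\rho a_0$, $\Xi'=B_1\delta\tau B_2$ and $\theta^0=\diag(\theta_1,\theta_2)$. Then
\[
\la a\,\delta\tau\,c,\delta\rho\ra=\la\Xi',\delta r'\ra+\la r'\Xi',\theta_2\ra-\la\Xi'r',\theta_1\ra .
\]
By (\ref{star2}) and its inverse, the following functions are holomorphic in $\C_+$:
\[
r'B_1,\quad B_2r',\quad B_1\tau,\quad\tau B_2,\quad B_2^{-1}-r'B_1\tau,\quad B_1^{-1}-\tau B_2r' .
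\]
Vary the last two, and multiply them by $B_2$ on the right and by $B_1$ on the left respectively. We get $r'\Xi'\equiv\mathfrak b_2$ and $\Xi'r'\equiv-\mathfrak b_1$. Hence
\[
\Res\la a\,\delta\tau\,c,\delta\rho\ra=\Res\la\Xi',\delta r'\ra-S,
\]
and $S$ cancels from (\ref{W}).

The first four functions in the list show that $B_1\delta\tau B_2$ and $B_2\delta r'B_1$ are holomorphic. So in the remaining residue $r'$ and $\tau$ may be replaced by their principal parts. With (\ref{cont}) we arrive at
\begin{equation}\label{sep}
\Omega=\frac i\pi\int\la\delta\beta,\delta\beta^\dag\ra\,d\lambda+2\re\Res\la\Xi,\delta r\ra,\qquad\Xi=-B_1\,\delta\tau_d\,B_2 .
\end{equation}

\subsection{The discrete spectrum}

Every tangent vector to $\cC_N$ has a representative with
\begin{equation}\label{hor}
\delta Z_1=iu\,\delta u^\dag,\qquad\delta Z_2=i\,\delta v^\dag v .
\end{equation}
Indeed, by (\ref{mom}) the differences of the two sides are Hermitian. The generator $(\kappa_1,\kappa_2)$ changes them by $\kappa_1Z_1-Z_1^\dag\kappa_1$ and $\kappa_2Z_2^\dag-Z_2\kappa_2$. These are bijections from anti-Hermitian to Hermitian matrices, because $Z_j$ and $Z_j^\dag$ have disjoint spectra.

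Put $\gamma=g^{-1}$, so that $Z_1\gamma=\gamma Z_2$. By (\ref{hor}), $\delta(u^\dag R_1)=B_1^{-1}\delta u^\dag R_1$. Using (\ref{id}) we find
\begin{gather*}
\Xi=\delta u^\dag\gamma\tilde R_2v^\dag+u^\dag\tilde R_1G,\\
G:=\delta(\gamma v^\dag)B_2=\gamma\,\delta v^\dag+\big((\lambda-Z_1)\delta\gamma-\delta Z_1\gamma\big)\tilde R_2v^\dag,\\
R_1u\,\Xi=-iR_1\gamma\,\delta v^\dag-i\,\delta\gamma\,\tilde R_2v^\dag+i\tilde R_1G .
\end{gather*}
The functions $G$ and $GvR_2=\delta(\gamma v^\dag)v\tilde R_2$ are holomorphic in $\C_+$. Also $\Res R_j=1$, and $\Res(R_1CR_2)=0$ for constant $C$. Therefore
\begin{gather*}
\Res(R_1u\,\Xi)=-i\gamma\,\delta v^\dag,\qquad\Res(\Xi\,vR_2)=-i\,\delta u^\dag\gamma,\\
\Res(R_1u\,\Xi\,vR_2)=-\delta\gamma .
\end{gather*}
Now insert $\delta r=\delta(vg)R_1u+vR_2g\,\delta Z_1R_1u+vR_2g\,\delta u$. With (\ref{hor}) this gives
\[
\Res\la\Xi,\delta r\ra=-i\la\delta u^\dag,\delta u\ra-i\la\delta v^\dag,\delta v\ra-\la\delta Z_1,g^{-1}\delta g\ra-\la\delta Z_2,\delta g\,g^{-1}\ra .
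\]
Since $g^{-1}\delta Z_2\,g=\delta Z_1+[g^{-1}\delta g,Z_1]$, the last two terms add up to $-2\delta\tr(Z_1g^{-1}\delta g)$. So the second term of (\ref{sep}) is $\delta\varpi$. Theorem~\ref{T2} is proved.\hfill$\square$

\section{Fundamental properties of the MNLS-type equations}

\subsection{Integrals of motion}

Define the principal series by $\ln\det a\sim\frac\epsilon{2i}\sum_{k\ge0}H_k\lambda^{-k-1}$. The usual Riccati recursion gives
\[
H_0=\int\tr qq^\dag\,dx,\qquad4H_2=\int\tr\big(q_xq_x^\dag-\epsilon(qq^\dag)^2\big)dx .
\]
With the convention $\Omega(X_H,\cdot)=-\delta H$, the flow of $4H_2$ is (\ref{nls}). Taking determinants in (\ref{A}) and (\ref{split}), we get
\begin{equation}\label{H}
H_k=\frac1\pi\int\lambda^k\tr\beta^\dag\beta\,d\lambda+\frac4{k+1}\im\tr Z_1^{k+1}.
\end{equation}
By Theorem~\ref{T2} the flow of $H_k$ fixes $Z_1,u,v$ and acts by
\[
\beta\mapsto e^{i\lambda^kt}\beta,\qquad g\mapsto g\,e^{iZ_1^kt}.
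\]
In particular, one symplectic diffeomorphism of the whole Schwartz space conjugates the defocusing MNLS hierarchy to its linearization at $q=0$.

\subsection{Action-angle variables}

For each $\lambda$ the radiation has $nm$ conjugate pairs
\[
|\beta_{li}(\lambda)|^2/\pi,\qquad\arg\beta_{li}(\lambda).
\]

When the eigenvalues $\lambda_j$ of $Z_1$ are distinct, make $Z_1$ and $Z_2$ upper triangular with the same diagonal. Then $g$ is upper triangular and is determined by its diagonal. Equations (\ref{mom}) determine the off-diagonal parts of $Z_1,Z_2$. They also say that the $j$-th row of $u$ and the $j$-th column of $v$ have squared length $2\im\lambda_j$.

Where $u_{j1}v_{1j}\ne0$, use the remaining gauge freedom to make these entries positive. Then
\begin{multline*}
\varpi=\sum_{j=1}^N\Big(4\im\lambda_j\,\delta\arg g_{jj}-4\re\lambda_j\,\delta\ln|g_{jj}|\\
+2\sum_{i=2}^n|u_{ji}|^2\delta\arg u_{ji}+2\sum_{l=2}^m|v_{lj}|^2\delta\arg v_{lj}\Big).
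\end{multline*}
Each soliton thus carries $n+m$ conjugate pairs, and (\ref{H}) depends only on the actions. These charts break down when eigenvalues collide, while $\mathcal F$ stays regular.

\subsection{The hierarchy of Hamiltonian structures}

In \cite[Section 5.3]{G} the higher forms are defined as $\Omega_k=-i[\![X\wedge\Lambda^kX]\!]$, where
\begin{gather*}
X=\tfrac12J\delta Q,\qquad[\![X,Y]\!]=\int\tr(XJY)\,dx,\\
\Lambda X=\tfrac i2J\big(X_x+[Q,\partial^{-1}[Q,X]]\big),\qquad\partial^{-1}=\tfrac12\Big(\int_{-\infty}^x+\int_{+\infty}^x\Big).
\end{gather*}
It is stated there that a canonical form for $\Omega_0$ would give one for every $\Omega_k$. In the multicomponent case this needs a correction.

\begin{Prop}
If $nm>1$, the form $\Omega_2$ is not closed on any open subset of $\cS$.
\end{Prop}

\begin{proof}
The form is polynomial in $Q$, so it suffices to show that its part of highest degree is not closed. Let $\Lambda'$ be the nonlocal part of $\Lambda$. Since $\partial^{-1}$ is skew, $[\![X,\Lambda'Y]\!]=[\![\Lambda'X,Y]\!]$.

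Put $p=\partial^{-1}(JQ^2)$. For $X=\frac12J\delta Q$ we have $\Lambda'X=-\frac i4J[Q,\delta p]$. So the part of highest degree is
\[
-i[\![\Lambda'X\wedge\Lambda'X]\!]=\frac i8\int\tr(p_x\,\delta p\wedge\delta p)\,dx .
\]
The integrand of its exterior derivative is a total $x$-derivative. Since $p(\pm\infty)=\pm M/2$ with $M=\int JQ^2dx$, that derivative equals
\[
\frac i{96}\tr(\delta M\wedge\delta M\wedge\delta M).
\]
Let $n\ge2$; the case $m\ge2$ is symmetric. Restrict to $q$ with only the first column nonzero. The second block of $M$ then has one nonzero entry and contributes nothing. The first block, $\epsilon\int qq^\dag dx$, is a submersion into the Hermitian matrices wherever the entries of the column are linearly independent. The three-form does not vanish on the Pauli matrices.
\end{proof}

Theorem~\ref{T2} supplies a replacement.

\begin{theorem}
On $\cM_0$, and hence on all of $\cS$ for $\epsilon=-1$, the forms
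\[
\tilde\Omega_k=\frac i\pi\int\lambda^k\tr(\delta\beta\wedge\delta\beta^\dag)\,d\lambda,\qquad k\ge0,
\]
are real, closed, weakly nondegenerate and $U(n)\times U(m)$-invariant. They are generated from $\tilde\Omega_0=\Omega$ by a recursion operator with zero Nijenhuis torsion, and $\tilde\Omega_k(X_{H_l},\cdot)=-\delta H_{k+l}$.
\end{theorem}

\begin{proof}
In the global coordinate $\beta$ the forms have constant coefficients. So does the recursion operator, which multiplies $\delta\beta$ by $\lambda$. Nondegeneracy holds because $\lambda^k\ne0$ almost everywhere. Invariance follows from Theorem~\ref{T1}, and the last relation from (\ref{H}).
\end{proof}

\section{Discussion}

For small potentials $U=1+O(q^2)$ and
\[
\beta(\lambda)=i\epsilon\int q^\dag(x)e^{-2i\lambda x}dx+O(q^3).
\]
So the differential of $\mathcal F$ at zero is the usual Fourier transform, and (\ref{main}) becomes the Plancherel identity.

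For $n=m=1$ we have $|\beta|^2=\epsilon\ln(1+\epsilon|\rho|^2)$, and $\arg\beta-\arg\rho$ is a functional of $|\beta|$. We recover the actions of \cite{ZM}, with angles shifted by functionals of the actions. For $nm>1$ the values of $\nu_\beta$ at different points do not commute, and the unitary factors in (\ref{beta}) account for this.

\section{Conclusions}

For the focusing and the defocusing MNLS, the generalized Fourier transform can be made globally canonical. The radiation is described by a free Schwartz function, and the solitons, with any multiplicities, by a finite-dimensional symplectic quotient.

The proof uses the positivity of $w$, so it does not cover the indefinite reductions admitted in \cite{G}. We have not treated focusing potentials with spectral singularities, and we have constructed the higher forms only for $N=0$. It would also be natural to extend the construction to the other Hermitian symmetric spaces of \cite{FK} and to the constant boundary conditions of \cite{GI}.

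\end{document}
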